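\documentclass[11pt,leqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathbf{g}}
\DeclareMathOperator{\Hom}{Hom}

\title{On words that are boundedly concise in locally graded groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Residually finite groups, locally graded groups, multilinear commutators, concise words, Fitting height}
\subjclass[2020]{Primary 20F10; Secondary 20E26, 20E18, 20D10}

\begin{document}
\begin{abstract}
A word $v$ is boundedly concise in a class of groups if the order of the verbal subgroup $v(G)$ of a group $G$ in the class is bounded in terms of $v$ and the number of $v$-values. Let $w$ be a multilinear commutator and $q$ any positive integer. We prove that $w^q$, and more generally $[w^q,{}_n\,y]$, is boundedly concise in locally graded groups, and hence in residually finite groups. On the way we show that $w(G)$ is locally finite whenever a locally graded group $G$ satisfies the law $w^q\equiv1$. This solves a problem of Shumyatsky for multilinear commutators. We also construct a pro-$2$ group whose set of fourth powers is countably infinite, which disproves the conjecture that all words are strongly concise in profinite groups. Segal's question whether all words are concise in residually finite groups is not settled here.
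\end{abstract}

\maketitle

\section{Introduction}
Given a group-word $w$ and a group $G$, we write $G_w$ for the set of values of $w$ in $G$ and $w(G)$ for the subgroup that they generate. The word $w$ is concise in a class of groups $X$ if $w(G)$ is finite for every $G\in X$ with $G_w$ finite. It is boundedly concise in $X$ if, in addition, $|w(G)|$ is bounded in terms of $w$ and $|G_w|$. Answering a question of P.~Hall, Ivanov \cite{ivanov} found a word that is not concise in the class of all groups. Segal \cite[p.\ 15]{Se} asked whether every word is concise in residually finite groups.

A multilinear commutator is a word obtained by nesting commutators, with each variable used once. Examples are the lower central words $\gamma_k$ and the derived words $\delta_k$. Let $w$ be such a word. Acciarri and Shumyatsky \cite{AS14} proved that, when $q$ is a prime-power, $w^q$ is concise and $\gamma_k^q$ is boundedly concise in residually finite groups. Guralnick and Shumyatsky \cite{GS} dealt with $\gamma_k^q$ for all $q$, and Fern\'andez-Alcober and Shumyatsky \cite{FS} obtained bounded conciseness of $w^q$ for prime-powers $q$. Detomi, Morigi and Shumyatsky \cite{DMS20} considered the words $[w^q,{}_n\,y]$, where $y$ is a new variable, $[x,{}_0\,y]=x$ and $[x,{}_{n+1}\,y]=[[x,{}_n\,y],y]$. They proved conciseness in residually finite groups when $q$ is a prime-power, and bounded conciseness when $q=1$, leaving bounded conciseness open for $q>1$. Finally, Acciarri and Shumyatsky \cite{AS26} showed that $[w^q,{}_n\,y]$ is concise in residually finite groups for all $q$. Their theorem provides no bound.

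A group is locally graded if each of its nontrivial finitely generated subgroups has a proper subgroup of finite index. All residually finite, locally finite and locally soluble groups have this property. Our main result is as follows.

\begin{theorem}\label{T1}
Let $w$ be a multilinear commutator word, and let $q\geq1$ and $n\geq0$ be arbitrary integers. The word $[w^q,{}_n\,y]$ is boundedly concise in the class of locally graded groups. In particular, $w^q$ is boundedly concise in the class of residually finite groups.
\end{theorem}

The proof depends on a theorem of Burnside type.

\begin{theorem}\label{T2}
Let $w$ be a multilinear commutator word and $q\geq1$. If a locally graded group $G$ satisfies the law $w^q\equiv1$, then $w(G)$ is locally finite.
\end{theorem}

For multilinear commutators, this solves a problem of Shumyatsky \cite[Problem 1.2]{Shu12}. The conclusion was known for residually finite $G$ when $q$ is a prime-power \cite{Shu00}, and when every product of $896$ values of $w$ has order dividing $q$ \cite{Shu12}. Theorem \ref{T2} also answers a question from \cite{AS26}; see Corollary \ref{variety}. The main step in its proof concerns finite soluble groups.

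\begin{theorem}\label{T3}
Let $\pi$ be a finite set of primes and $u$ a nontrivial word. The Fitting height of a finite soluble $\pi$-group satisfying the law $u\equiv1$ is bounded in terms of $\pi$ and $u$.
\end{theorem}

A bound of this kind, with no restriction on the primes, was announced by Fumagalli, Leinen and Puglisi in the preprint \cite{FLP23}, so we claim no priority for the statement. We know of no published proof, and in the later paper \cite{AS26} a bound on the Fitting height still appears as a hypothesis. We therefore do not rely on \cite{FLP23}, and prove Theorem \ref{T3} in full by a probabilistic argument.

A word $v$ is strongly concise if $v(G)$ is finite whenever $v$ takes fewer than $2^{\aleph_0}$ values in a profinite group $G$. Detomi, Klopsch and Shumyatsky \cite{DKS} conjectured that all words are strongly concise, and verified this for multilinear commutators and for $x^2$, $x^3$ and $x^6$, among others. The version for countably many values had been conjectured in \cite{DMS16}. Either conjecture would give a positive answer to Segal's question. We show that both fail, already for the words in Theorem \ref{T1}.

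\begin{theorem}\label{T4}
There is a pro-$2$ group in which the word $x^4$ takes countably infinitely many values. Moreover, for every multilinear commutator word $w$ there are an integer $q$ and a profinite group in which $w^q$ takes countably infinitely many values.
\end{theorem}

We have not been able to answer Segal's question for arbitrary words, nor to decide whether $w^q$ is concise in the class of all groups. The bound in Theorem \ref{T1} is not explicit.

Several ideas are taken from earlier work. Following a point along a word, while a variable is perturbed by an element of a normal subgroup, is the method of \cite{FLP22}. Lemma \ref{differencing} is a form of Weyl differencing. The passage from Theorem \ref{T3} to Theorem \ref{T2} follows the scheme of \cite{Shu12,AS26}, and rests on Zelmanov's Lie methods and the classification of finite simple groups through the results quoted in Section 2. Ultraproducts were used to obtain bounded conciseness in \cite{FM}. The example in Section 5 is modelled on the $2$-groups that Bryant \cite{bryant} and Kleiman \cite{kleiman1,kleiman2} used to study varieties.

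\section{Preliminaries}
In this section $w$ is a multilinear commutator in $k$ variables. Every $\delta_k$-value is a $w$-value \cite[Lemma 4.1]{Shu00}, so $G^{(k)}\leq w(G)$. The identity $[a,b]^{-1}=[a^b,b^{-1}]$ shows by induction that $G_w$ is closed under inversion. As in \cite{AS14}, a $w$-subgroup of $G$ is a subgroup generated by cyclic subgroups contained in $G_w$. The following is \cite[Proposition 2.6]{AS14}; the soluble case is due to Fern\'andez-Alcober and Morigi \cite{FM}.

\begin{lemma}\label{series}
A soluble-by-finite group $G$ has normal subgroups $1=T_0\leq\dots\leq T_s=w(G)$ such that each $T_i/T_{i-1}$ is finite or is an abelian $w$-subgroup of $G/T_{i-1}$. In particular, if $G$ satisfies $w^q\equiv1$, then $w(G)$ is locally finite.
\end{lemma}

The next lemma is a variant of \cite[Lemma 2.2]{AS14}.

\begin{lemma}\label{Aw}
If $A$ is an abelian normal subgroup of $G$, then $G$ has a normal $w$-subgroup $A_w$ such that $[A,w(G)]\leq A_w\leq A$.
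\end{lemma}
\begin{proof}
If $k=1$, take $A_w=A$. Otherwise write $w=[w_1,w_2]$ and, by induction, put
\[A_w=[A_{w_1},w_2(G)]\,[w_1(G),A_{w_2}].\]
The Three Subgroups Lemma gives $[A,w(G)]\leq A_w$. The first factor is generated by the elements $[c,b]$ with $c\in A_{w_1}$, $\langle c\rangle\subseteq G_{w_1}$ and $b\in G_{w_2}$. For these, $[c,b]^j=[c^j,b]\in G_w$ for every $j$. The second factor is treated in the same way.
\end{proof}

We will often use Schur's theorem: if $H/Z(H)$ is finite, or locally finite, then so is $H'$.

\begin{lemma}\label{unipotent}
Let $v=[w^q,{}_n\,y]$, where $n\geq0$. Suppose that $G_v$ is finite, $A=w^q(G)$ is abelian and $w(G)/A$ is locally finite. Then there is $s\geq1$ such that $(g-1)^{ns}$ annihilates $A\otimes\Q$ for every $g\in G$. In particular, $A$ is periodic if $n=0$.
\end{lemma}
\begin{proof}
Let $T$ be an abelian normal $w$-subgroup of a quotient of $G$. If all powers of $c\in T$ are $w$-values, then all the elements $[c,{}_n\,g]^{jq}=[c^{jq},{}_n\,g]$ are $v$-values, so $[c,{}_n\,g]$ has finite order. Thus $(g-1)^n$ annihilates $T\otimes\Q$. This applies to $T=A_w$.

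The subgroup $A/A_w$ is central in $w(G)/A_w$, with locally finite quotient. Put $S=w(G)'A_w$. By Schur's theorem $S/A_w$ is locally finite, and so $(A\cap S)/A_w$ is periodic. Finally, $A/(A\cap S)$ embeds in the abelian group $w(G)/S$. As $G/S$ is soluble, the first paragraph applies to each infinite factor of the series given by Lemma \ref{series} for $G/S$. The result follows.
\end{proof}

The class of locally graded groups is closed under taking subgroups, extensions and Cartesian products. We will need the following results on these groups.

\begin{theorem}\label{known1}
\begin{itemize}
\item[(a)] If $q$ is a prime-power and a residually finite group $G$ satisfies $w^q\equiv1$, then $w(G)$ is locally finite \cite{Shu00}.
\item[(b)] The quotient of a locally graded group by a locally nilpotent normal subgroup is locally graded \cite{LMS}.
\item[(c)] Let $q,n\geq1$. If all $w^q$-values in a locally graded group $G$ are left $n$-Engel, then $w^q(G)$ is locally nilpotent \cite{STT}.
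\end{itemize}
\end{theorem}

We close the section with three facts on finite groups.

\begin{theorem}\label{known2}
Let $G$ be a finite group satisfying a nontrivial law $u\equiv1$.
\begin{itemize}
\item[(a)] If $G$ is nonabelian simple, then $|G|$ is bounded in terms of $u$ \cite{jones}.
\item[(b)] The group $G$ has a normal series, of length bounded in terms of $u$, in which each factor is soluble or is a direct product of nonabelian simple groups \cite[Theorem A]{FLP22}.
\item[(c)] If $u=w^q$, then every prime divisor of $|w(G)|$ divides $q$.
\end{itemize}
\end{theorem}

Part (c) follows from the focal subgroup theorem of \cite{AFS}: if $P$ is a Sylow subgroup of index $m$ in $G$, then $P\cap w(G)$ is generated by $m$th powers of $w$-values.

\section{Laws and the Fitting height}
In this section we prove Theorem \ref{T3}. All groups other than free groups are finite, and groups act on the right. We fix a finite set of primes $\pi$, with largest element $p_0$.

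By a \emph{pair} $(G,V)$ we mean a nonzero finite vector space $V$ over $\F_p$, where $p\in\pi$, with an irreducible subgroup $G\leq GL(V)$. Every pair has \emph{level} $0$. A pair has level $h+1$ if, for some $r\in\pi$, the group $G$ has a nontrivial normal $r$-subgroup $N$ such that
\begin{itemize}
\item[(i)] $\Phi(N)=N'\leq Z(N)$;
\item[(ii)] the space $W=\Hom(N,\F_r)$, with the group induced on it by $G$, is a pair of level $h$.
\end{itemize}
Here $(\chi g)(n)=\chi(gng^{-1})$. In this situation $r\neq p$, the group $N'$ is elementary abelian, and $N$ acts trivially on $W$. Also $C_V(B)=0$ for every nontrivial normal subgroup $B$ of $G$. A pair of level $h+1$ has level $h$ as well, and passing to the dual space preserves levels.

\begin{lemma}\label{tower}
A soluble $\pi$-group of Fitting height $m\geq2$ has a section $G$ that occurs in a pair $(G,V)$ of level $m-2$.
\end{lemma}
\begin{proof}
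By \cite[Lemma 1.9]{turull} the group contains a tower $P_1,\dots,P_m$. This means that $P_i$ is a $p_i$-subgroup, $p_i\neq p_{i+1}$, $P_i$ normalizes $P_j$ for $i<j$, and all the groups
\[\bar P_m=P_m,\qquad \bar P_i=P_i/C_{P_i}(\bar P_{i+1})\quad(i<m)\]
are nontrivial. Choose a tower with $\prod|P_i|$ minimal, and put $G_j=P_1\cdots P_j$.

We claim that, for $j\geq2$, we have $P_j=[P_j,P_{j-1}]$, and $P_{j-1}$ centralizes every proper $G_{j-1}$-invariant subgroup of $\bar P_j$. Assume this for smaller $j$. Let $Q\leq P_j$ be normalized by $G_{j-1}$, and suppose that $P_{j-1}$ acts nontrivially on the image of $Q$ in $\bar P_j$. On replacing $P_j$ by $Q$ we still have a tower, because for $2\leq i<j$ the group $P_{i-1}$ acts nontrivially on every nontrivial invariant quotient of $P_i=[P_i,P_{i-1}]$. Hence $Q=P_j$. By coprime action this applies to $Q=[P_j,P_{j-1}]$, and the claim follows.

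Let $j\geq2$ and $N=\bar P_j$. Since $P_{j-1}$ centralizes $\Phi(N)$ and $N=[N,P_{j-1}]$, the Three Subgroups Lemma gives $\Phi(N)\leq Z(N)$. By coprime action $P_{j-1}$ has no nontrivial fixed points on $V_j=N/N'$. Therefore $\Phi(N)=N'$, and $V_j$ is irreducible under $G_{j-1}$. The group induced by $G_{j-1}$ on $V_j$ has a normal subgroup $\bar P_{j-1}$. If $j\geq3$, then $G_{j-1}$ and $G_{j-2}$ induce the same group on $V_{j-1}$. By induction $V_j$ gives a pair of level $j-2$.
\end{proof}

Fix a free group on $x_1,\dots,x_d$. Given a pair $(G,V)$, let $\g$ be uniformly distributed in $G^d$. Let $\alpha_\ell(h)$ and $\beta_\ell(h)$ be the suprema, respectively, of the probabilities
\[
\Pr\big(a\,u(\g)=b\big)\qquad\text{and}\qquad\Pr\Big(a+\sum_{j=1}^s c_j\,a\,u_j(\g)=0\Big).
\]
The suprema are over all pairs of level $h$, all nonzero $a,b\in V$, all $s\leq\ell$, all scalars $c_j$, and all nontrivial words $u,u_j$ of length at most $\ell$. Both quantities are nonincreasing in $h$, and $\beta_0(h)=0$. We will show that they tend to $0$ as $h\to\infty$.

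For $z\in G$, the tuples $\g$ and $z\g z^{-1}$ have the same distribution. So, for any vectors $a_j$ and words $u_j$,
\begin{equation}\label{invariance}
\Pr\Big(\sum_j a_j\,u_j(\g)=0\Big)=\Pr\Big(\sum_j a_j\,z\,u_j(\g)=0\Big).
\end{equation}
Average this over $z\in G$, and substitute $z\,y(\g)$ for $z$, where $y$ is a word. We see that the probability is unchanged when all the $u_j$ are multiplied on the left by $y$. The same is obvious for right multiplication. In particular, $\Pr(a\,u(\g)=b)$ depends only on the conjugacy class of $u$.

\begin{lemma}\label{alpha}
If $\beta_{\ell-1}(h)\to0$ as $h\to\infty$, then $\alpha_\ell(h)\to0$.
\end{lemma}
\begin{proof}
Let $(G,V)$ have level $h+1$, with $N$, $r$, $W$ as in the definition. Let $a,b\in V$ be nonzero, and let $u=y_1\cdots y_m$ be a reduced word with $1\leq m\leq\ell$. We may assume that $u$ is cyclically reduced and, after permuting and inverting variables, that $y_1=x_1$.

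Let $D(a)$ be the space of all $\chi\in W$ that vanish on the stabilizer $C_N(a)$. This stabilizer is a proper subgroup of $N$, so $D(a)\neq0$. Also $D(ag)=D(a)g$ for $g\in G$.

For $n\in N$, let $\g_n$ be obtained from $\g$ by multiplying its first entry on the left by $n$. Let $J$ be the set of all $j$ with $y_j=x_1^{\epsilon_j}$, where $\epsilon_j=\pm1$. For $j\in J$, put $v_j=y_1\cdots y_{j-1}$ if $\epsilon_j=1$, and $v_j=y_1\cdots y_j$ otherwise. Then $u(\g_n)=\nu(n)u(\g)$, where
\[\nu(n)=\prod_{j\in J}v_j(\g)\,n^{\epsilon_j}\,v_j(\g)^{-1}.\]
For $\chi\in W$ we have $\chi(\nu(n))=(\chi\partial)(n)$, where $\partial=\sum_{j\in J}\epsilon_jv_j(\g)$. Here $v_1=1$, and the other $v_j$ are nontrivial. They have length at most $\ell-1$, because $y_m\neq x_1^{-1}$. Thus $\Pr(\chi\partial=0)\leq\beta_{\ell-1}(h)$ whenever $\chi\neq0$.

Fix $\tau\geq1$ and choose a subspace $D_0\leq D(a)$ of dimension $e=\min\{\tau,\dim D(a)\}$. With probability at least $1-r^\tau\beta_{\ell-1}(h)$, the map $\partial$ is injective on $D_0$. Suppose that this is so. The equation $a\,u(\g_n)=b$ confines $\nu(n)$ to a single coset of $C_N(a)$, and so it prescribes $(\chi\partial)(n)$ for all $\chi\in D_0$. Hence it holds for at most $r^{-e}|N|$ elements $n$. It holds for none unless $D(a)u(\g)=D(b)$. Since $\g_n$ is uniformly distributed, we obtain
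\[
\Pr\big(a\,u(\g)=b\big)\leq r^{-e}\Pr\big(D(a)u(\g)=D(b)\big)+r^\tau\beta_{\ell-1}(h).
\]
If $e=\tau$, the first term is at most $2^{-\tau}$. Otherwise $e=\dim D(a)$. Then the equality $D(a)u(\g)=D(b)$ requires $u(\g)$ to send a fixed nonzero vector of $D(a)$ to one of $r^e-1$ given vectors. So the first term is at most $(1-r^{-e})\alpha_\ell(h)$. Therefore
\[
\alpha_\ell(h+1)\leq\max\{2^{-\tau},(1-p_0^{-\tau})\alpha_\ell(h)\}+p_0^\tau\beta_{\ell-1}(h).
\]
Letting $h\to\infty$, we get $\lim\alpha_\ell(h)\leq2^{-\tau}$. As $\tau$ is arbitrary, the limit is $0$.
\end{proof}

\begin{lemma}\label{differencing}
Given $\delta>0$, a prime $r$ and $s\geq0$, there is $\eta=\eta(\delta,r,s)\in(0,1]$ with the following property. Let a group $N$ act linearly on a vector space $X$, with $N'$ acting by scalars that are $r$th roots of unity. Let $\sigma_0=1,\sigma_1,\dots,\sigma_s$ be automorphisms of $N$, let $\xi_0,\dots,\xi_s\in X$, and put
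\[f(n)=\sum_{j=0}^s\xi_j\,n^{\sigma_j},\qquad k_j(n)=n^{\sigma_j}n^{-1}.\]
Suppose that $M\leq N$ and that $f$ vanishes on at least $\delta|M|$ elements of some left coset of $M$. Then, for at least $\eta|M|^s$ tuples $(m_1,\dots,m_s)\in M^s$, the elements $k_j(m_j)$ commute on $X$ and
\begin{equation}\label{product}
\xi_0\prod_{j=1}^s\big(1-\lambda_j\,k_j(m_j)\big)=0
\end{equation}
for some scalars $\lambda_j$ induced by elements of $N'$.
\end{lemma}
\begin{proof}
We use induction on $s$. If $s=0$, then $\xi_0=0$ and the claim holds. Let $s\geq1$, and let $E$ be the set of zeros of $f$ in the given coset. Since $\sum_{m\in M}|E\cap Em^{-1}|=|E|^2$, at least $\delta^2|M|/2$ elements $m\in M$ satisfy $|E\cap Em^{-1}|\geq\delta^2|M|/2$. Fix one of them.

Let $M_1$ consist of those $n\in M$ for which every $n^{\sigma_i}$ commutes on $X$ with every $m^{\sigma_j}$. This is a subgroup of index at most $r^{(s+1)^2}$ in $M$. Some left coset of $M_1$ contains at least $\delta^2|M_1|/2$ elements of $E\cap Em^{-1}$. For $n$ in this coset,
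\[
f(nm)-f(n)m^{\sigma_s}=\sum_{j<s}\xi_j\,n^{\sigma_j}(m^{\sigma_j}-m^{\sigma_s})=\sum_{j<s}\xi_j'\,n^{\sigma_j}.
\]
Here $\xi_j'=\xi_j(\mu_jm^{\sigma_j}-\mu_j'm^{\sigma_s})$, where $\mu_j,\mu_j'$ are scalars induced by $N'$ that do not depend on $n$. The left side vanishes on $E\cap Em^{-1}$, and
\[\xi_0'=\mu_0\,\xi_0\big(1-\lambda_s k_s(m)\big)m,\qquad\text{where }\lambda_s=\mu_0'/\mu_0.\]
Apply the inductive hypothesis to the vectors $\xi_j'$ and the subgroup $M_1$, with $\delta^2/2$ in place of $\delta$. Each resulting tuple $(m_1,\dots,m_{s-1})$, followed by $m_s=m$, is as required, since the $k_j(m_j)$ commute on $X$ with $m$ and with $k_s(m)$. Thus we can take
\[\eta(\delta,r,s)=\tfrac12\delta^2\,r^{-(s+1)^2(s-1)}\,\eta(\delta^2/2,r,s-1).\qedhere\]
\end{proof}

\begin{lemma}\label{beta}
Let $\ell\geq1$. If $\alpha_\ell(h)\to0$ as $h\to\infty$, then $\beta_\ell(h)\to0$.
\end{lemma}
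\begin{proof}
Fix $\delta\in(0,1)$, and let $\eta$ be the least of the numbers $\eta(\delta,r,s)$ with $r\in\pi$ and $s\leq\ell$. Choose, in this order, integers $t\geq2$, $e\geq1$ and $\rho>2\ell^2e$ such that
\[
2^\ell/t<\eta,\qquad 2^\ell(1-2^{-\ell})^e<\eta,\qquad \ell\,2^{2\ell^2e-\rho}<\eta.
\]
Let $h$ be so large that $\alpha=\alpha_\ell(h)$ satisfies $\ell t^2p_0^{2\rho+2}\alpha<\delta$. We will show that $\beta_\ell(h+1)\leq2\delta$.

Suppose not. Then there is a pair $(G,V)$ of level $h+1$, with $N$, $r$, $W$ as before, in which a relation
\begin{equation}\label{relation}
\sum_{j=0}^s c_j\,a\,g_j=0
\end{equation}
has probability greater than $2\delta$. Here $a\neq0$, $1\leq s\leq\ell$, $c_0=1$ and $g_0=1$, while for $j\geq1$ we have $g_j=u_j(\g)$ with $u_j$ a nontrivial word of length at most $\ell$. For a subgroup $L\leq G$, call $\g$ \emph{$L$-rich} if the function
\[
n\mapsto\sum_j c_j\,a\,n\,g_j=\sum_j(c_j\,a\,g_j)\,n^{g_j}
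\]
vanishes on at least $\delta|L|$ elements of $L$. By \eqref{invariance}, $\g$ is $L$-rich with probability at least $\delta$. As in Lemma \ref{differencing}, we write $k_j(n)=n^{g_j}n^{-1}$.

Extend scalars to the algebraic closure of $\F_p$, and fix a primitive $r$th root of unity $\omega$. Put $B=N$ if $N$ is abelian, and $B=N'$ otherwise. The space is the direct sum of the subspaces $V_\psi$, for $\psi\in\Hom(B,\F_r)$, on which each $b\in B$ acts as $\omega^{\psi(b)}$. We have $V_0=0$ and $V_\psi g=V_{\psi g}$. Let $\Sigma$ be the set of those $\psi$ for which $a$ has a nonzero component in $V_\psi$.

Define a subspace $W_\psi\leq W$ as follows. If $B=N$, it is the span of $\psi$. Otherwise it consists of the maps $n\mapsto\psi([c,n])$ with $c\in N$. In both cases $W_\psi\neq0$ for $\psi\neq0$, and
\[W_{\psi g}=W_\psi g,\qquad W_{\psi+\psi'}\leq W_\psi+W_{\psi'}.\]

\smallskip
\emph{Case 1: $\dim W_\psi\leq\rho$ for all $\psi\in\Sigma$.}
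Let $\psi\neq0$, and let $\psi'$ be a linear combination of two elements of $\Sigma$. If $\psi g_j=\psi'$, then $g_j$ sends a fixed nonzero vector of $W_\psi$ into $W_{\psi'}$. Therefore
\begin{equation}\label{weights}
\Pr(\psi g_j=\psi')\leq r^{2\rho}\alpha\qquad(j\geq1).
\end{equation}
Fix $\psi'\in\Sigma$. The relation \eqref{relation} forces $\psi g_j=\psi'$ for some $\psi\in\Sigma$ and some $j\geq1$. If $|\Sigma|\leq rt$, this has probability at most $\ell tr^{2\rho+1}\alpha<\delta$, a contradiction.

So $\Sigma$ contains pairwise linearly independent elements $\psi_1,\dots,\psi_t$. By \eqref{weights}, the probability that some $g_j$ with $j\geq1$ fixes a nonzero element of some $\langle\psi_i,\psi_{i'}\rangle$ is at most $\ell t^2r^{2\rho+2}\alpha<\delta$. Fix a $B$-rich $\g$ for which this does not happen, and choose $m_1,\dots,m_s\in B$ uniformly and independently. Since $\psi(k_j(m))=(\psi g_j^{-1}-\psi)(m)$, for $i\neq i'$ the pair $\big(\psi_i(k_j(m_j)),\psi_{i'}(k_j(m_j))\big)$ is uniformly distributed in $\F_r^2$.

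Let $\mathcal A_i$ be the event that $\psi_i(k_j(m_j))\neq0$ for all $j\geq1$. These $t$ events are pairwise independent, and each has probability $(1-1/r)^s\geq2^{-\ell}$. By Chebyshev's inequality, the probability that none occurs is at most $2^\ell/t<\eta$. If $\mathcal A_i$ occurs, then $a\prod_j(1-k_j(m_j))$ has a nonzero component in $V_{\psi_i}$. This contradicts Lemma \ref{differencing} for the abelian group $B$, where all the $\lambda_j$ equal $1$.

\smallskip
\emph{Case 2: $\dim W_\zeta>\rho$ for some $\zeta\in\Sigma$.}
Now $B=N'$. Put $X=V_\zeta$, and let $\xi_0\neq0$ be the component of $a$ in $X$. The projection onto $X$ commutes with $N$. Hence, for each $N$-rich $\g$, Lemma \ref{differencing} applies to $X$, $\xi_0$ and every subgroup $M\leq N$. For $c\in N$ define $\hat c\in W_\zeta$ by $\hat c(n)=\zeta([c,n])$. The map $c\mapsto\hat c$ is a homomorphism onto $W_\zeta$, and $c$ commutes with $n$ on $X$ exactly when $\hat c(n)=0$.

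Let $Y\leq W$ have dimension at most $\rho$. Since $\ell r^\rho\alpha<\delta$, there is an $N$-rich $\g$ such that no $g_j$ with $j\geq1$ fixes a nonzero vector of $Y$. Say that such a $\g$ is \emph{adapted} to $Y$. For an adapted $\g$ and a uniformly random $m\in N$, the functional $\chi\mapsto\chi(k_j(m))$ is uniformly distributed in $Y^*$.

We first construct elements $k_{ij}\in N$ and scalars $\lambda_{ij}$, for $1\leq i\leq e$ and $1\leq j\leq s$. The $k_{ij}$ will commute on $X$, the $\hat k_{ij}$ will be linearly independent, and we will have
\begin{equation}\label{rows}
\xi_0\prod_{j=1}^s(1-\lambda_{ij}k_{ij})=0\qquad(1\leq i\leq e).
\end{equation}
Take $\g$ adapted to a $\rho$-dimensional subspace of $W_\zeta$. Since $\hat c(n)=-\hat n(c)$, each homomorphism $m\mapsto\widehat{k_j(m)}$ has an image of order at least $r^\rho$. Suppose that $i<e$ rows have been constructed. Let $M$ consist of those $m$ for which every $k_j(m)$ commutes on $X$ with all the elements in these rows. This is a subgroup of index at most $r^{s^2i}$. For a uniformly random tuple in $M^s$, the probability that the $\widehat{k_j(m_j)}$ are linearly dependent modulo the span of the earlier rows is at most
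\[s\,r^{s(i+1)}\,r^{s^2i-\rho}\leq\ell\,2^{2\ell^2e-\rho}<\eta.\]
So Lemma \ref{differencing} supplies the next row.

Each $k_{ij}^r$ acts on $X$ as a scalar. Thus $X$ is the direct sum of the common eigenspaces of the $k_{ij}$, which we index by a product $\Omega$ of $se$ cosets of $\langle\omega\rangle$. Let $\Omega_0$ be the set of $\theta=(\theta_{ij})\in\Omega$ at which $\xi_0$ has a nonzero component. By \eqref{rows}, for each $\theta\in\Omega_0$ and each $i$ there is $j$ with $\lambda_{ij}\theta_{ij}=1$. Therefore
\[|\Omega_0|\leq\big(1-(1-1/r)^s\big)^e|\Omega|\leq(1-2^{-\ell})^e|\Omega|.\]
An element $c\in N$ permutes the eigenspaces, translating $(\theta_{ij})$ to $(\theta_{ij}\,\omega^{-\hat k_{ij}(c)})$.

Now take a new $\g$, adapted to the span of the $\hat k_{ij}$, and choose $m_1,\dots,m_s\in N$ uniformly and independently. For each nonempty $J\subseteq\{1,\dots,s\}$, the element $k_J=\prod_{j\in J}k_j(m_j)$ induces a uniformly random translation of $\Omega$. Fix $\theta\in\Omega_0$. If \eqref{product} holds, then the $\theta$-component of $\xi_0$ has to be cancelled, so some $k_J$ moves a point of $\Omega_0$ to $\theta$. The probability of this is at most $2^\ell(1-2^{-\ell})^e<\eta$, contrary to Lemma \ref{differencing}.
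\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $u$ have length $\ell$ and involve $d$ variables. Starting from $\beta_0=0$ and applying Lemmas \ref{alpha} and \ref{beta} alternately, we find $h$ with $\alpha_\ell(h)<1$. Then $u$ is not a law in the group of any pair of level $h$. By Lemma \ref{tower}, a soluble $\pi$-group satisfying $u\equiv1$ has Fitting height at most $h+1$.
\end{proof}

\section{Proof of the main results}
We begin with the residually finite groups that arise in Theorem \ref{T2}.

\begin{proposition}\label{finite}
Let $K$ be a finitely generated residually finite group satisfying $\delta_k^q\equiv1$. If all soluble quotients of $K$ are finite, then $K$ is finite.
\end{proposition}
\begin{proof}
The hypotheses pass to every normal subgroup $H$ of finite index. Indeed, $K/H^{(j)}$ is soluble-by-finite. Its $k$th derived subgroup has finite index, and is locally finite by Lemma \ref{series}. So $K/H^{(j)}$ is finite for all $j$.

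Let $\mathcal X_t$ be the class of finite groups having a normal series of length $t$ in which each factor is nilpotent or is a direct product of nonabelian simple groups. Let $\pi$ be the set of prime divisors of $q$. By Theorem \ref{known2}(c), the images of $K^{(k)}$ in the finite quotients of $K$ are $\pi$-groups. By Theorems \ref{known2}(b) and \ref{T3}, they all lie in $\mathcal X_t$ for a single $t$. Replacing $K$ by $K^{(k)}$, we may assume that $K$ is residually in $\mathcal X_t$. We use induction on $t$, the case $t=0$ being trivial.

For a prime $p$, let $K_p$ be the largest quotient of $K$ that is residually a finite $p$-group. The orders of the $\delta_k$-values in $K_p$ divide the $p$-part of $q$. By Theorem \ref{known1}(a), $K_p^{(k)}$ is locally finite. It also has finite index, so $K_p$ is finite. Further, $K_p=1$ unless $p$ divides $|K/K'|$. Thus the finite nilpotent quotients of $K$ have bounded order. By Theorem \ref{known2}(a), so do the finite nonabelian simple quotients. As $K$ is finitely generated, the kernels of all these quotients intersect in a subgroup $H$ of finite index. This subgroup is residually in $\mathcal X_{t-1}$, and so it is finite by induction.
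\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $w$ involve $k$ variables, so that $G$ satisfies $\delta_k^q\equiv1$. By Lemma \ref{series}, $w(G)/G^{(k)}$ is locally finite. It remains to show that a subgroup $K$ generated by finitely many $\delta_k$-values of $G$ is finite.

The quotient $K/K'$ is finite, so $K'$ is finitely generated. The set $G_{\delta_k}$ is closed under conjugation and under taking commutators, so $K'$ is generated by finitely many of its elements. Repeating the argument, we see that all soluble quotients of $K$ are finite. Let $R$ be the intersection of the subgroups of finite index in $K$. By Proposition \ref{finite}, $K/R$ is finite. Then $R$ is finitely generated and has no proper subgroups of finite index. Since $G$ is locally graded, $R=1$.
\end{proof}

The following corollary removes the hypothesis on the Fitting height from \cite[Theorem 1.3]{AS26}.

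\begin{corollary}\label{variety}
For a multilinear commutator word $w$ and any $q\geq1$, the groups $G$ that satisfy $w^q\equiv1$ and have $w(G)$ locally finite form a variety.
\end{corollary}
\begin{proof}
The class is closed under taking subgroups and quotients. Its members are (locally finite)-by-soluble, so their Cartesian products are locally graded. These products belong to the class by Theorem \ref{T2}.
\end{proof}

For the rest of the section $v=[w^q,{}_n\,y]$ is as in Theorem \ref{T1}. Let $\mathcal Y$ be the class of groups $H$ such that $w^q(H)$ is locally nilpotent and $w(H)/w^q(H)$ is locally finite. This class is closed under taking quotients, and its members are locally graded.

\begin{lemma}\label{classY}
A locally graded group $H$ satisfying $v\equiv1$ belongs to $\mathcal Y$.
\end{lemma}
\begin{proof}
If $n=0$, then $w^q(H)=1$. If $n\geq1$, then the $w^q$-values are right $n$-Engel. Their inverses are left $(n+1)$-Engel \cite[12.3.1]{rob}, and the set of $w^q$-values is closed under inversion. So $w^q(H)$ is locally nilpotent by Theorem \ref{known1}(c). Now $H/w^q(H)$ is locally graded by Theorem \ref{known1}(b), and Theorem \ref{T2} applies to it.
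\end{proof}

\begin{proposition}\label{concise}
Suppose that $G_v$ is finite, and that $G$ has a normal subgroup $Z$ such that $C_G(Z)$ has finite index and $G/Z\in\mathcal Y$. Then $v(G)$ is finite.
\end{proposition}
\begin{proof}
Put $Z_0=v(G)$. This subgroup is finitely generated, so it is enough to show that it is locally finite. Passing to a quotient, we assume that $G$ has no nontrivial locally finite normal subgroups, and we prove that $Z_0=1$. The centralizers of $Z$ and $Z_0$ have finite index. By Schur's theorem both subgroups are abelian, and hence torsion-free.

Put $M=w^q(G)$. The group $G/M$ is an extension of an abelian group by a member of $\mathcal Y$, so it is locally graded. By Theorem \ref{T2}, $w(G)/M$ is locally finite. If $n=0$, then $M=Z_0$ is abelian, and it is trivial by Lemma \ref{unipotent}.

Let $n\geq1$, and let $a$ be a $w^q$-value. For $z\in Z$, written additively, we have $[a,{}_n\,az]=-z(a-1)^n$. Thus $Z(a-1)^n$ is finite, and so trivial. A unipotent automorphism of finite order of a torsion-free abelian group is the identity. Hence $M$ centralizes $Z$. As $MZ/Z$ is locally nilpotent, so is $M$. It follows that $M$ is torsion-free.

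Fix $g\in G$. The subgroups $Z_0$ and $Z_0\cap M'$ of $M$ are finitely generated. So there is a finite set $S$ of $w^q$-values, containing $a$, with $Z_0\leq\langle S\rangle$ and $Z_0\cap M'\leq\langle S\rangle'$. Put
\[U=\big\langle\,[b,{}_j\,g] : b\in S,\ 0\leq j<n\,\big\rangle.\]
This is a finitely generated torsion-free nilpotent group. It is normalized by $g$, because $[b,{}_n\,g]\in Z_0\leq U$ for $b\in S$.

The element $(g-1)^n$ annihilates $U/U'Z_0$. Since $Z_0\cap U'=Z_0\cap M'$, the group $U'Z_0/U'$ embeds in $M/M'$. By Lemma \ref{unipotent}, applied to $G/M'$, the element $g$ acts unipotently on $(M/M')\otimes\Q$. Therefore $g$ acts unipotently on $(U/U')\otimes\Q$, and hence on the rational Mal'cev Lie algebra of $U$.

The action of $g^j$ on this Lie algebra is thus polynomial in $j$. By the Baker--Campbell--Hausdorff formula, so is the function $j\mapsto\log[a,{}_n\,g^j]$. This function takes finitely many values and vanishes at $j=0$, so it is zero. Hence $[a,{}_n\,g]=1$. Since $a$ and $g$ were arbitrary, $Z_0=1$.
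\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that, for some $m$, there are locally graded groups $G_1,G_2,\dots$ such that $v$ has at most $m$ values in $G_i$ while $|v(G_i)|>i$. We allow $v(G_i)$ to be infinite. The centralizer $C_i$ of $v(G_i)$ has index at most $m!$. By Theorem \ref{known1}(b), $C_i/(C_i\cap v(G_i))$ is locally graded. It embeds in $G_i/v(G_i)$ with finite index, so the latter group is locally graded as well. By Lemma \ref{classY}, the Cartesian product $D=\prod_iG_i/v(G_i)$ belongs to $\mathcal Y$.

Let $G$ and $Z$ be the ultraproducts of the $G_i$ and of the $v(G_i)$ over a nonprincipal ultrafilter. The word $v$ has at most $m$ values in $G$. The ultraproduct of the $C_i$ centralizes $Z$ and has index at most $m!$, and $G/Z$ is a quotient of $D$. By Proposition \ref{concise}, $v(G)$ is finite, say of order $\nu$.

Thus the products of at most $\nu$ elements of $G_v\cup G_v^{-1}$ form a subgroup of order $\nu$. This is a first-order property, so it holds in infinitely many $G_i$. For these $i$ we have $|v(G_i)|=\nu$, a contradiction.
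\end{proof}

\section{An example}

\begin{proof}[Proof of Theorem \ref{T4}]
For $n\geq1$ let $A_n=\F_2^n$, and let $Z_n$ be an elementary abelian $2$-group with basis $z_1,\dots,z_n$. Define $f\colon A_n\to Z_n$ by $f(0)=1$, and by $f(a)=z_i$ if the first nonzero coordinate of $a$ is the $i$th. Let $N_n$ be generated by $Z_n$ and elements $t_a$, for $a\in A_n$, subject to the relations
\[
[t_a,Z_n]=1,\qquad t_a^2=1,\qquad [t_a,t_b]=f(a+b).
\]
This is a finite $2$-group, and $Z_n$ embeds in it. Indeed, after ordering $A_n$, the relations are realized on the set $\F_2^{A_n}\times Z_n$ by the product
\[
(\mu,z)(\mu',z')=\Big(\mu+\mu',\ zz'\prod_{a>b}f(a+b)^{\mu_a\mu'_b}\Big).
\]
Let $c\in A_n$ act on $N_n$ by fixing $Z_n$ pointwise and sending $t_a$ to $t_{a+c}$. Put $G_n=N_n\rtimes A_n$.

An element of $G_n$ has the form $cu$, with $c\in A_n$ and $u=t_{a_1}\cdots t_{a_e}z$, where $z\in Z_n$. Since $u^2\in Z_n$, we have $(u^c)^2u^2=1$. Therefore
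\[
(cu)^4=(u^cu)^2=[u,u^c]=\prod_{i,j=1}^e f(a_i+a_j+c)=f(c)^e,
\]
because the factors indexed by $(i,j)$ and $(j,i)$ cancel when $i\neq j$. So the fourth powers in $G_n$ are exactly $1,z_1,\dots,z_n$.

Deleting the last coordinate of $A_{n+1}$ and killing $z_{n+1}$ respects $f$, and so defines an epimorphism $G_{n+1}\to G_n$. In the inverse limit $G$, which is a pro-$2$ group, the fourth powers are exactly $1,z_1,z_2,\dots$. This proves the first assertion.

Now let $w$ be a multilinear commutator in at least two variables. Write $w=[x_1,w_1,\dots,w_s]$, a left-normed commutator in which the $w_i$ are multilinear commutators in disjoint sets of variables. Choose finite $3$-groups $D_i$ containing nontrivial $w_i$-values $d_i$. Let $D=D_1\times\dots\times D_s$, let $e$ be the exponent of $D$, and consider the regular wreath product $H=G\wr D$, which is profinite. Every $e$th power in $H$ lies in the base group. Hence $H$ contains only countably many $4e$th powers.

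Regard $g\in G$ as an element of the base group supported at $1\in D$. Then $[g,d_1,\dots,d_s]$ is a $w$-value. By induction on $i$, the element $[g,d_1,\dots,d_i]$ is supported on $D_1\times\dots\times D_i$ and has coordinate $g^{\pm1}$ at $1$. As $e$ is odd and $g^8=1$, the $4e$th power of our $w$-value has coordinate $g^4$ at $1$. Thus $w^{4e}$ takes countably infinitely many values in $H$.
\end{proof}

\end{document}
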